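\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
\textbf{\large Absolutely convergent Fourier series. The improved
Beurling--Helson theorem via Hardy's inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textsc{Abstract.} Let $A(\mathbb T)$ be the algebra of
absolutely convergent Fourier series on the circle. Lebedev proved
that a continuous mapping $\varphi:\mathbb T\rightarrow\mathbb T$ is
linear whenever $\|e^{in\varphi}\|_{A(\mathbb T)}=
o((\log\log|n|/\log\log\log|n|)^{1/12})$. Ohrysko has recently
reached the sharp condition $o(\log|n|)$, conjectured by Kahane, by
means of a non-harmonic version of Littlewood's inequality. We give a
short proof of both theorems. It rests on the intermediate value
theorem and on Hardy's classical inequality for the coefficients of a
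polynomial.

References: 12 items.
}
\end{quotation}

\quad

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For an integrable function
$f$ on $\mathbb T$ write
$$
\widehat{f}(k)=\int_{\mathbb T}f(t)e^{-ikt}\frac{dt}{2\pi},
\qquad
\|f\|_{A(\mathbb T)}=\sum_{k\in\mathbb Z}|\widehat{f}(k)|.
$$
The continuous functions for which this norm is finite form the
Banach algebra $A(\mathbb T)$, and they satisfy
$\max|f|\leq\|f\|_{A(\mathbb T)}$. A continuous mapping
$\varphi:\mathbb T\rightarrow\mathbb T$ will be regarded as a
continuous real function on $\mathbb R$ such that
$$
\varphi(t+2\pi)=\varphi(t)+2\pi\nu
\eqno(1)
$$
for some integer $\nu$. It is called linear if
$\varphi(t)=\nu t+\varphi(0)$.

Beurling and Helson [1] proved that only linear mappings have bounded
norms $\|e^{in\varphi}\|_{A(\mathbb T)}$, $n\in\mathbb Z$. Kahane
[2], [3] conjectured that boundedness can be relaxed to growth
$o(\log|n|)$. One cannot go further, because the norms have order
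$\log|n|$ for nonlinear piecewise linear mappings [3, Ch.~VI, \S~2].

The first step towards the conjecture was taken by Lebedev [4], who
deduced the linearity of $\varphi$ from the condition
$$
\|e^{in\varphi}\|_{A(\mathbb T)}=
o\bigg(\bigg(\frac{\log\log|n|}{\log\log\log|n|}\bigg)^{1/12}\bigg),
\qquad |n|\rightarrow\infty.
\eqno(2)
$$
His proof passes to cyclic groups of prime order by diophantine
approximation and applies a theorem of Green and Konyagin [5].
Developing this method, Konyagin and Shkredov [6] weakened the right
side of (2) to $o((\log|n|)^{1/22}(\log\log|n|)^{-3/11})$, and
Sanders [7] to $O((\log|n|)^{1/8-\varepsilon})$.

The conjecture was settled by Ohrysko [8] in a different way. He
samples $\varphi$ on a finite grid, separates the sampled values by
adding a small linear function, and controls this perturbation with a
cutoff. He then applies the inequality of Jaming, Kellay and Saba
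[9], a non-harmonic form of the McGehee--Pigno--Smith solution [10]
of Littlewood's problem on exponential sums.

The purpose of this note is a simpler proof of the following
statement. It is Ohrysko's theorem, and it contains Lebedev's, since
(2) implies (3).

\quad

\textbf{Theorem.} \emph{If a continuous mapping
$\varphi:\mathbb T\rightarrow\mathbb T$ satisfies
$$
\|e^{in\varphi}\|_{A(\mathbb T)}=o(\log|n|),
\qquad n\in\mathbb Z,\quad |n|\rightarrow\infty,
\eqno(3)
$$
then $\varphi(t)=\nu t+\varphi(0)$ with $\nu\in\mathbb Z$.}

\quad

We take from [8] the idea of viewing the Fourier coefficients of
$e^{i\lambda\varphi}$ as functions of a real variable $\lambda$, so
that the values of $\varphi$ become frequencies, and of applying a
one-sided $L^1$ inequality in $\lambda$. The routine passage to real
$\lambda$ (Lemma 1) is also found there. The new step is Lemma 2. The
values of $\varphi$ on a grid may be spaced irregularly, which is why
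[8] needs an inequality for arbitrary frequencies. But the whole
range of $\varphi$ is an interval, so after a dilation it contains a
long run of \emph{consecutive integers}. For such frequencies Hardy's
inequality is enough. The grid, the perturbation, the cutoff and the
solution of Littlewood's problem all become unnecessary.

We recall the two textbook facts that will be used. The first is the
Wiener--L\'evy theorem [11, Ch.~VI, \S~5]: if $f\in A(\mathbb T)$ and
$H$ is analytic on an open set containing $f(\mathbb T)$, then
$H\circ f\in A(\mathbb T)$.

The second is Hardy's inequality [11, Ch.~VII, \S~8]: every
polynomial $P(z)=\sum_{r\geq0}c_rz^r$ satisfies
$$
\sum_{r\geq0}\frac{|c_r|}{r+1}\leq
\pi\int_{\mathbb T}|P(e^{i\theta})|\frac{d\theta}{2\pi}.
\eqno(4)
$$
For completeness we include its standard proof. Let $P\neq0$.
Considering $P(\rho z)$ with $\rho\rightarrow1$, we may assume that
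$P$ has no zeros on the unit circle. Let $B$ be the finite Blaschke
product formed from the zeros of $P$ in the unit disc. Then $P/B=v^2$
with $v$ analytic near the closed disc. With $u=Bv$ we have $P=uv$,
and $|u|^2=|v|^2=|P|$ on the circle. Let $U$ and $V$ be obtained from
$u$ and $v$ by replacing the Taylor coefficients with their moduli.
The coefficients $d_r$ of $UV$ satisfy $d_r\geq|c_r|$, and termwise
integration gives
$$
\sum_{r\geq0}\frac{d_r}{r+1}=
i\int_0^{2\pi}(\theta-\pi)e^{i\theta}
U(e^{i\theta})V(e^{i\theta})\frac{d\theta}{2\pi}
\leq\pi\|U\|_{L^2}\|V\|_{L^2}.
$$
By Parseval's identity the last expression equals
$\pi\|u\|_{L^2}\|v\|_{L^2}$, which is the right side of (4).

Finally, we shall use the Fej\'er kernel $K$ and its Fourier
transform, the triangle function $\Delta$:
$$
K(\lambda)=\frac{1-\cos\lambda}{\pi\lambda^2},\qquad
\Delta(s)=\max(1-|s|,0)=
\int_{\mathbb R}K(\lambda)e^{i\lambda s}d\lambda.
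\eqno(5)
$$
In particular, $K\geq0$ and $\int_{\mathbb R}K(\lambda)d\lambda=1$.

\quad

\emph{Proof of the Theorem.} Subtracting from $\varphi$ a constant
and the function $\nu t$, with $\nu$ as in (1), does not change the
norms in (3). So let $\varphi$ be a real continuous function on
$\mathbb T$ with $\min\varphi=0$. We must show that $\max\varphi=0$.

\quad

\textbf{Lemma 1.} \emph{The function $\varphi$ belongs to
$A(\mathbb T)$, and for each $\varepsilon>0$ there is a constant $C$
such that}
$$
\|e^{i\lambda\varphi}\|_{A(\mathbb T)}\leq
C+\varepsilon\log(1+|\lambda|),\qquad\lambda\in\mathbb R.
\eqno(6)
$$

\emph{Proof.} Taking $n$ large, we get
$e^{i\varphi}=e^{i(n+1)\varphi}e^{-in\varphi}\in A(\mathbb T)$.
Choose a real trigonometric polynomial $p$ with $|\varphi-p|<1$. Then
$e^{i(\varphi-p)}$ belongs to $A(\mathbb T)$ and has positive real
part. By the Wiener--L\'evy theorem its principal logarithm
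$i(\varphi-p)$ is in $A(\mathbb T)$, and hence so is $\varphi$. If
$n$ is an integer with $|n|\leq|\lambda|$ and $|\lambda-n|<1$, then
$$
\|e^{i\lambda\varphi}\|_{A(\mathbb T)}\leq
e^{\|\varphi\|_{A(\mathbb T)}}\|e^{in\varphi}\|_{A(\mathbb T)}<\infty,
$$
and (6) follows from (3). The lemma is proved.

\quad

\textbf{Lemma 2.} \emph{Let $\psi\in A(\mathbb T)$ be a real function
with $\min\psi=0$ and $\max\psi=b$. Then}
$$
\log(1+b)\leq\pi\int_{\mathbb R}K(\lambda)
\|e^{i\lambda\psi}\|_{A(\mathbb T)}\,d\lambda.
$$

\emph{Proof.} For $r,k\in\mathbb Z$ put
$$
f_r(t)=\Delta(\psi(t)-r),\qquad
g_k(\lambda)=K(\lambda)\,\widehat{e^{i\lambda\psi}}(k).
$$
By (5) and Fubini's theorem,
$$
\widehat{f_r}(k)=\int_{\mathbb R}g_k(\lambda)e^{-ir\lambda}d\lambda.
$$
In other words, $\widehat{f_r}(k)$ is the $r$th Fourier coefficient
of the periodic function
$P_k(\theta)=2\pi\sum_{m\in\mathbb Z}g_k(\theta+2\pi m)$. Since
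$0\leq\psi\leq b$, we have $f_r=0$ for $r\leq-1$ and for $r\geq b+1$.
Thus $P_k$ agrees almost everywhere with a polynomial in
$e^{i\theta}$, and (4) gives
$$
\sum_{r\geq0}\frac{|\widehat{f_r}(k)|}{r+1}\leq
\pi\int_{\mathbb T}|P_k(\theta)|\frac{d\theta}{2\pi}\leq
\pi\int_{\mathbb R}|g_k(\lambda)|\,d\lambda.
$$
Summing over $k$, we obtain
$$
\sum_{r\geq0}\frac{\|f_r\|_{A(\mathbb T)}}{r+1}\leq
\pi\int_{\mathbb R}K(\lambda)
\|e^{i\lambda\psi}\|_{A(\mathbb T)}\,d\lambda.
\eqno(7)
$$
By the intermediate value theorem, $\psi$ takes every integer value
$r$ with $0\leq r\leq b$. For these $r$ we have
$\|f_r\|_{A(\mathbb T)}\geq\max|f_r|=1$. So the left side of (7) is
at least $\sum_{0\leq r\leq b}1/(r+1)\geq\log(1+b)$. The lemma is
proved.

\quad

To finish, fix $\varepsilon$ with $0<\varepsilon<1/\pi$ and apply
Lemma 2 to $\psi=N\varphi$, where $N\geq1$. Using (6) and the
inequality $1+N|\lambda|\leq N(1+|\lambda|)$, we find that
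\begin{align*}
\log(1+N\max\varphi)&\leq\pi\int_{\mathbb R}K(\lambda)
\big(C+\varepsilon\log N+\varepsilon\log(1+|\lambda|)\big)d\lambda\\
&=\pi\varepsilon\log N+O(1),\qquad N\rightarrow\infty.
\end{align*}
Since $\pi\varepsilon<1$, this forces $\max\varphi=0$. The theorem is
proved.

\quad

\textbf{Remarks.}

1. The last step needs (6) for only one $\varepsilon<1/\pi$. Hence
every nonconstant real function $\varphi\in A(\mathbb T)$ satisfies
$$
\limsup_{\lambda\rightarrow+\infty}
\frac{\|e^{i\lambda\varphi}\|_{A(\mathbb T)}}{\log\lambda}
\geq\frac{1}{\pi},
$$
where $\lambda$ runs over the real numbers. The paper [8] also
bounds from below the averages of these norms over all long
intervals, uniformly in the position of the interval. We do not
reprove that result.

2. The proof applies without change to continuous mappings
$\varphi:\mathbb T^d\rightarrow\mathbb T$. One subtracts a function
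$(\nu,t)$ with $\nu\in\mathbb Z^d$, uses the Wiener--L\'evy theorem
in $A(\mathbb T^d)$, and lets $k$ run over $\mathbb Z^d$. The range
of $\psi$ is still an interval, because $\mathbb T^d$ is connected.
For other treatments of this case, and for the equivalent statement
about translation invariant operators on $l^1(\mathbb Z)$, see [4]
and [8].

3. Summing (4) over $k$ amounts to using Hardy's inequality for
analytic functions with values in $l^1$. Vector-valued inequalities
of this kind were studied by Blasco and Pe\l czy\'nski [12].

\quad

\begin{center}
\textbf{References}
\end{center}
\flushleft
\begin{enumerate}

\item A. Beurling, H. Helson, ``Fourier--Stieltjes transforms with
bounded powers'', \emph{Math. Scand.}, \textbf{1} (1953), 120--126.

\item J.-P. Kahane, ``Transform\'ees de Fourier des fonctions
sommables'', \emph{Proc. Int. Congr. Math. (Stockholm, 1962)}, Inst.
Mittag-Leffler, Djursholm, 1963, 114--131.

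\item J.-P. Kahane, \emph{S\'eries de Fourier absolument
convergentes}, Springer-Verlag, Berlin, 1970.

\item V. V. Lebedev, ``Absolutely convergent Fourier series. An
improvement of the Beurling--Helson theorem'', \emph{Funct. Anal.
Appl.}, \textbf{46}:2 (2012), 121--132; arXiv:1112.4892.

\item B. Green, S. Konyagin, ``On the Littlewood problem modulo a
prime'', \emph{Canad. J. Math.}, \textbf{61}:1 (2009), 141--164.

\item S. V. Konyagin, I. D. Shkredov, ``A quantitative version of the
Beurling--Helson theorem'', \emph{Funct. Anal. Appl.}, \textbf{49}:2
(2015), 110--121.

\item T. Sanders, ``The quantitative Beurling--Helson theorem'',
arXiv:2604.07324 (2026).

\item P. Ohrysko, ``A proof of Kahane's conjecture in the Wiener
algebra'', arXiv:2610.14981 (2026).

\item P. Jaming, K. Kellay, C. Saba, ``The Littlewood problem and
non-harmonic Fourier series'', \emph{Math. Ann.}; the inequality is
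restated in [8, Theorem 3.1].

\item O. C. McGehee, L. Pigno, B. Smith, ``Hardy's inequality and the
$L^1$ norm of exponential sums'', \emph{Ann. of Math.},
\textbf{113}:3 (1981), 613--618.

\item A. Zygmund, \emph{Trigonometric series}, Vol. I, 2nd ed.,
Cambridge Univ. Press, Cambridge, 1959.

\item O. Blasco, A. Pe\l czy\'nski, ``Theorems of Hardy and Paley for
vector-valued analytic functions and related classes of Banach
spaces'', \emph{Trans. Amer. Math. Soc.}, \textbf{323}:1 (1991),
335--367.

\end{enumerate}

\end{document}
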